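\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Brownian windings on $\mathbf U(n-k,k)$ and stochastic areas:\\ optimal couplings and global density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin, Demni and Wang proved a central limit theorem for the winding of a block determinant of the Brownian motion on $\mathbf U(n-k,k)$. We show that this winding stays forever within distance $k\pi/2$ of a linear Brownian motion, and that the constant is optimal. We compute exactly its $L^\infty$-Wasserstein distance to the Gaussian law, for every time and every starting point. We also determine its density up to a factor $e^{\pm 6k/t}$, for all $t>0$ and on the whole real line, and we give an expansion to all orders with uniform relative error. The results are proved for the stochastic area on every irreducible bounded symmetric domain.
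\end{abstract}

\tableofcontents

\section{Introduction}

We begin with what is known about stochastic areas and windings on Hermitian symmetric spaces of non-compact type. We then go through the results, section by section.

\subsection*{Context}

Let $1\le k\le n-k$ and let $U_t=\begin{pmatrix}Y_t&X_t\\W_t&Z_t\end{pmatrix}$ be a Brownian motion on $\mathbf U(n-k,k)$, the block $Z_t$ being of size $k\times k$. Write $\det Z_t=\varrho_te^{i\theta_t}$ with $\theta$ continuous. The process $w_t=X_tZ_t^{-1}$ is a Brownian motion on the hyperbolic complex Grassmannian. The winding $\theta_t-\theta_0$ is the sum of the stochastic area of $w$ and of an independent linear Brownian motion. Such areas have been studied in increasing generality.

\begin{itemize}
\item On the complex hyperbolic space ($k=1$), Baudoin and Wang \cite{BW} proved a central limit theorem for the area, and Demni \cite{Demni} obtained a formula for its density.
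\item For arbitrary $k$, Baudoin, Demni and Wang \cite{BDW} gave a determinantal formula for the characteristic function of the area. Their main theorem, \cite[Theorem 1.1]{BDW}, states that $\theta_t/\sqrt t$ converges in law to a centered Gaussian variable. See also \cite[Chapter 10]{book}.
\item Baudoin and Reber \cite{BR} extended the central limit theorem for the area to all irreducible bounded symmetric domains. They also expressed its conditional characteristic function through Heckman--Opdam heat kernels.
\end{itemize}

There is a related theory in discrete time. Bj\"orklund and Hartnick \cite{BH} showed that a quasimorphism, evaluated along a random walk and centered, is at bounded distance from a martingale with stationary increments. They deduced a central limit theorem and a law of the iterated logarithm.

The limit theorems of \cite{BDW,BR} concern convergence in law on the scale $\sqrt t$. Our purpose is to find how far the winding really is from a Gaussian process, at every time and on every scale.

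\subsection*{Main results}

In Section \ref{sec2} we attach a linear Brownian motion to each point of the Shilov boundary. It differs from the stochastic area by an explicit bounded function of the position (Proposition \ref{prop-BM}). Two known geometric facts lie behind this. One is the existence of K\"ahler potentials whose gradient has constant length, due to Kai and Ohsawa \cite{KO}; see \cite{CLS,LS} for the symmetric case. The other is the boundedness of the argument of the Bergman kernel, which underlies the work of Domic--Toledo \cite{DT} and Clerc--\O rsted \cite{CO}. On the upper half-plane the construction gives the familiar Brownian motion $\int dx/y$, used for instance in \cite{IM}.

Section \ref{sec3} is about the gap $\Lambda_t$ between $kt$ and the quadratic variation of the area. We compute the Laplace transform of $\Lambda_\infty$ (Theorem \ref{thm-Laplace}). The key estimate of the paper is Theorem \ref{thm-comparison}. It says that the Laplace transforms of $\Lambda_t$ and $\Lambda_\infty$ agree up to a factor $e^{k\pi^2/(2t)}$, uniformly in the Laplace variable and in the starting point.

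In Section \ref{sec4} we derive the couplings and the density estimates on every irreducible bounded symmetric domain. For $\mathbf U(n-k,k)$ they give the following theorem. Here $\phi_T$ is the density of $\mathcal N(0,T)$, and $\mathcal W_\infty$ is the infimum, over all couplings of two laws, of the essential supremum of the distance.

\begin{theorem}\label{main}
Let $(U_t)_{t\ge0}$ be the Brownian motion on $\mathbf U(n-k,k)$ started from any point $U_0$, and let $s_1,\dots,s_k\in[0,1)$ be the singular values of $w_0=X_0Z_0^{-1}$.
\begin{enumerate}
\item There is a standard Brownian motion $\beta$ in the filtration of $U$ such that, almost surely,
\[
\big|\theta_t-\theta_0-\sqrt{3k}\,\beta_t\big|<\frac{k\pi}{2}\qquad\text{for all }t\ge0 .
\]
No Brownian motion of this filtration achieves a smaller constant, even at a single time $t>0$. If $w_0=0$, no coupling of any kind does.
\item For every $t>0$,
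\[
\mathcal W_\infty\big(\theta_t-\theta_0,\ \mathcal N(0,3kt)\big)=\sum_{j=1}^k\arccos s_j .
\]
\item The variable $\theta_t-\theta_0$ has a continuous density $p_t$, and for all $t>0$ and $x\in\R$,
\[
e^{-3k/t}\le\frac{p_t(x)}{\phi_{3kt}(x)\,\Psi\big(\frac{x}{3kt}\big)}\le e^{6k/t},
\]
where, $d\xi$ being the uniform probability on $\{\xi\in\C^{(n-k)\times k}:\xi^*\xi=I_k\}$,
\[
\Psi(\lambda)=\prod_{j=1}^k\frac{|\Gamma(n-2k+j+i\lambda/2)|^2}{\Gamma(n-2k+j)^2}\int e^{\lambda\arg\det(I_k-\xi^*w_0)}\,d\xi .
\]
\item The order $k/t$ is optimal. If $w_0=0$, the supremum over $x$ of the absolute value of the logarithm of this ratio is equivalent to $k\pi^2/(24t)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The first assertion transfers Donsker's theorem and the laws of the iterated logarithm of Strassen and Chung from $\beta$ to $\theta$. The third contains a local limit theorem, precise large deviations, and the tails at fixed time, with constants that do not depend on $n$. Theorem \ref{thm-expansion}, proved in the appendix, refines it to an expansion to all orders in $1/t$.

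The variance $3k$ calls for a comment, since \cite[Theorem 1.1]{BDW} is stated with $2k$. We use the Brownian motion defined in \cite[Section 2.2]{BDW}. The diagonal entries of its driving noise are standard Brownian motions multiplied by $i\sqrt2$. The fiber therefore contributes $2kt$ to the variance, whereas the last step of the proof in \cite{BDW} counts $kt$. Section \ref{sec4} allows any fiber variance $\kappa t$ with $\kappa\ge0$, so it covers both values, as well as the area itself.

Two finer points are left open. The numerical constants $3$ and $6$ are not claimed to be the best ones. Also, when $w_0\ne0$, we do not determine the best constant for couplings of whole paths that are allowed to anticipate.

\subsection*{Notations}

\begin{itemize}
\item $|\cdot|$ is a Euclidean norm, while $\|\cdot\|$, $\nabla$ and $\Delta$ refer to the invariant metric of the domain.
\item For a real function $f$ we set $d^cf=2\im\partial f$. Thus $\|d^cf\|=\|\nabla f\|$, and $d^c\log|F|=d\arg F$ if $F$ is holomorphic without zeros.
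\item $\int_{w[0,t]}\eta$ is the Stratonovich integral of a one-form $\eta$ along $w$. We write $P_z$ and $\E_z$ when $w_0=z$.
\item By \emph{Chebyshev's inequality} we mean $\E[f(X)g(X)]\le\E f(X)\,\E g(X)$, for $f\ge0$ non-decreasing and $g\ge0$ non-increasing.
\end{itemize}

\section{Brownian motion and stochastic area on bounded symmetric domains}\label{sec2}

\subsection{The domain and its generic norm}

Let $D\subset\C^{\dd}$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $k$ and characteristic multiplicities $a,b$. Set
\[
\nu_j=1+b+(j-1)\frac a2,\qquad 1\le j\le k,
\]
so that $\nu_k=\dd/k$. Let $G$ be the identity component of the automorphism group and $K$ the stabilizer of $0$. Fix a Jordan frame $e_1,\dots,e_k$, and let $(\cdot|\cdot)$ be the $K$-invariant Hermitian product for which it is orthonormal. The Shilov boundary is $\Sigma=Ke$, where $e=e_1+\dots+e_k$, and $d\xi$ is its $K$-invariant probability. We use the following standard facts, for which we refer to \cite{Loos,FK}.

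\begin{itemize}
\item[(F1)] Every $z\in\overline D$ is $K$-conjugate to a unique $\sum s_je_j$ with $1\ge s_1\ge\dots\ge s_k\ge0$, and $z\in D$ if and only if $s_1<1$. The $s_j=s_j(z)$ are the spectral values of $z$. Those of $\sum z_je_j$ are the $|z_j|$.
\item[(F2)] The generic norm $h(z,w)$ is a $K$-invariant polynomial in $(z,\overline w)$, with no zero on $D\times\overline D$. It satisfies $h(z,w)=1-(z|w)+O(|z|^2)$ and $h(\sum z_je_j,\sum w_je_j)=\prod(1-z_j\overline w_j)$.
\item[(F3)] Each $g\in G$ extends holomorphically to a neighborhood of $\overline D$ and preserves $\Sigma$. Moreover $h(gz,gw)=j_g(z)h(z,w)\overline{j_g(w)}$, with $j_g$ holomorphic and without zeros near $\overline D$.
\item[(F4)] The K\"ahler metric $\mathsf g_{i\bar j}=-\partial_i\overline\partial_j\log h(z,z)$ is $G$-invariant, and $\Delta=4\sum\mathsf g^{i\bar j}\partial_i\overline\partial_j$. At points of the flat $\{\sum s_je_j:-1<s_j<1\}$, the gradient of a smooth $K$-invariant function is tangent to the flat.
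\item[(F5)] The polynomials on $\C^{\dd}$ split into $K$-irreducible spaces $\mathcal P_\m$, homogeneous of degree $m_1+\dots+m_k$ and indexed by partitions $m_1\ge\dots\ge m_k\ge0$. Let $K_\m$ be the reproducing kernel of $\mathcal P_\m$ for the Fischer product, and $(\nu)_\m=\prod_j(\nu-(j-1)a/2)_{m_j}$. For $\nu\in\C$,
\[
h(z,w)^{-\nu}=\sum_\m(\nu)_\m K_\m(z,w),
\]
uniformly on compact subsets of $D\times\overline D$. The $\mathcal P_\m$ are mutually orthogonal in $L^2(\Sigma)$, and $\int_\Sigma|K_\m(z,\xi)|^2d\xi=K_\m(z,z)/(\nu_k)_\m$.
\end{itemize}

We also need the multivariate Gauss summation formula \cite{Yan,BO}. Put $\Gamma_D(\nu)=\prod_{j=1}^k\Gamma(\nu-(j-1)a/2)$. If $\nu$ is real and both $\nu$ and $\re(\nu-u-v)$ exceed $(k-1)a/2$, then
\begin{equation}\label{Gauss}
\sum_\m\frac{(u)_\m(v)_\m}{(\nu)_\m}K_\m(e,e)=\frac{\Gamma_D(\nu)\Gamma_D(\nu-u-v)}{\Gamma_D(\nu-u)\Gamma_D(\nu-v)} .
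\end{equation}

Three $K$-invariant functions will appear throughout:
\[
L(z)=-\frac12\log h(z,z),\qquad V(z)=k-|z|^2=\sum_{j=1}^k(1-s_j^2),\qquad c(z)=\sum_{j=1}^k\arccos s_j .
\]
Since $\arccos s\le\frac\pi2\sqrt{1-s^2}$ on $[0,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cV}
c(z)\le\frac\pi2\sqrt{kV(z)}\le\frac{k\pi}2 .
\end{equation}

The area form is $\eta=d^cL$. On the polydisc $\{\sum z_je_j:|z_j|<1\}$, the metric restricts to $\sum|dz_j|^2/(1-|z_j|^2)^2$. The form $\eta$ restricts to $\sum\im(\overline z_jdz_j)/(1-|z_j|^2)$, which vanishes along the flat. By (F4), for smooth $K$-invariant functions $f_1,f_2$,
\begin{equation}\label{radial}
\langle\nabla f_1,\nabla f_2\rangle=\sum_{j=1}^k(1-s_j^2)^2\,\partial_{s_j}f_1\,\partial_{s_j}f_2,\qquad\eta(\nabla f_1)=0 .
\end{equation}
In particular $\|\eta\|^2=\|\nabla L\|^2=|z|^2$.

\subsection{Potentials attached to the Shilov boundary}

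For $\xi\in\Sigma$, let $A_\xi(z)=\arg h(z,\xi)$ be the continuous determination on $D$ that vanishes at $0$, and put
\[
L_\xi(z)=L(z)+\log|h(z,\xi)|,\qquad\text{so that}\qquad d^cL_\xi=\eta+dA_\xi .
\]
The next lemma is known \cite{KO,CLS,LS}. We include its short proof.

\begin{lemma}\label{lem-gradient}
For every $\xi\in\Sigma$ we have $\|\nabla L_\xi\|^2=k$ and $\Delta L_\xi=2\dd$ on $D$.
\end{lemma}

\begin{proof}
By (F3), $L_{g\xi}(gz)=L_\xi(z)+\log|j_g(\xi)|$. Since $G$ acts transitively by isometries, it suffices to compute the gradient at $0$, for all $\xi$. There $L_\xi(z)=-\re(z|\xi)+O(|z|^2)$ and $|\xi|^2=k$. The second identity follows from (F4), because $L_\xi-L$ is pluriharmonic.
\end{proof}

We shall need the exact range of $\xi\mapsto A_\xi(z)$ at each point $z$.

\begin{lemma}\label{lem-arg}
For every $z\in D$,
\[
\max_{\xi\in\Sigma}A_\xi(z)=-\min_{\xi\in\Sigma}A_\xi(z)=\sum_{j=1}^k\arcsin s_j(z)=\frac{k\pi}2-c(z).
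\]
Moreover $A_\xi(z)=0$ for some $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
By $K$-invariance we may take $z=\sum s_je_j$. The coefficient $(-1)_\m$ vanishes unless $\m=(1,\dots,1,0,\dots,0)$, and it has sign $(-1)^l$ when there are $l$ ones. Hence (F5) shows that $(u,v)\mapsto h(-u,v)$ is a positive semi-definite kernel. Fix $\xi\in\Sigma$ and let $P(z_1,\dots,z_k)=h(\sum z_je_j,\xi)$. The Cauchy--Schwarz inequality for this kernel and (F2) give
\[
|P(z_1,\dots,z_k)|^2\le2^k\prod_{j=1}^k(1+|z_j|^2).
\]
So $P$ has degree at most one in each variable. It has no zero in the open polydisc, and therefore
\[
P(s_1,\dots,s_{j-1},\zeta,0,\dots,0)=P(s_1,\dots,s_{j-1},0,\dots,0)\,(1-\mu_j\zeta)\qquad\text{with }|\mu_j|\le1 .
\]
Moving from $0$ to $z$ one coordinate at a time, we find $A_\xi(z)=\sum_j\operatorname{Arg}(1-\mu_js_j)$. The $j$-th term has absolute value at most $\arcsin s_j$.

Conversely, any numbers $\mu_j$ of modulus one occur, for $\xi=\sum\overline\mu_je_j$. The choices $\mu_j=e^{\mp i\arccos s_j}$ and $\mu_j=1$ give $A_\xi(z)=\pm\sum\arcsin s_j$ and $A_\xi(z)=0$.
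\end{proof}

\subsection{The stochastic area}

Let $(w_t,B_t)_{t\ge0}$ be a Brownian motion on $D\times\R$ started from $(z,0)$, relative to a filtration $(\mathcal F_t)$ which may be larger than its own. Thus $w$ has generator $\frac12\Delta$ and $B$ is an independent standard Brownian motion. Fix $\kappa\ge0$ and set
\[
S_t=\int_{w[0,t]}\eta,\qquad\vartheta_t=S_t+\sqrt\kappa\,B_t,\qquad\sigma=\sqrt{k+\kappa},\qquad T=\sigma^2t .
\]
The process $S$ is the generalized stochastic area of \cite{BDW}, and twice that of \cite{BR}.

By (F4), the coordinates of $w$ are bounded martingales with $dw_i\,dw_j=0$. For a smooth real function $f$, consider the It\^o integral $M^f_t=2\sum_i\int_0^t\partial_if(w)\,dw_i$. It differs from the corresponding Stratonovich integral by the real term $\frac12\int_0^t\Delta f(w_s)ds$. Hence
\begin{equation}\label{Mf}
\re M^f_t=f(w_t)-f(z)-\frac12\int_0^t\Delta f(w_s)ds,\qquad\im M^f_t=\int_{w[0,t]}d^cf .
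\end{equation}
Since $dM^fdM^f=0$, these two local martingales are orthogonal, and both have quadratic variation $\int_0^t\|\nabla f\|^2(w_s)ds$. In particular
\[
\tau_t:=\langle S\rangle_t=\int_0^t|w_s|^2ds=kt-\Lambda_t,\qquad\text{where}\quad\Lambda_t:=\int_0^tV(w_s)ds .
\]

\begin{proposition}\label{prop-BM}
For every $\xi\in\Sigma$, the processes
\[
\beta^\xi_t=\frac{\vartheta_t+A_\xi(w_t)-A_\xi(z)}{\sigma},\qquad\widetilde\beta^\xi_t=\frac{L_\xi(w_t)-L_\xi(z)-t\,\dd}{\sqrt k}
\]
are independent standard $(\mathcal F_t)$-Brownian motions.
\end{proposition}

\begin{proof}
By \eqref{Mf} and Lemma \ref{lem-gradient}, $\sigma\beta^\xi=\im M^{L_\xi}+\sqrt\kappa B$ and $\sqrt k\,\widetilde\beta^\xi=\re M^{L_\xi}$. These are orthogonal local martingales with quadratic variations $(k+\kappa)t$ and $kt$. L\'evy's characterization applies.
\end{proof}

Let $\xi_+$ and $\xi_-$ respectively maximize and minimize $A_\xi(z)$. Lemma \ref{lem-arg} gives $|A_\xi(w_t)|<k\pi/2$, and hence
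\begin{equation}\label{sandwich}
\sigma\beta^{\xi_+}_t-c(z)<\vartheta_t<\sigma\beta^{\xi_-}_t+c(z)\qquad\text{for all }t\ge0 .
\end{equation}

The following is the fixed-time form of the skew-product description of the area in \cite{BDW,BR}.

\begin{proposition}\label{prop-mixture}
The variable $\vartheta_t$ has the law of $\sqrt{T-\Lambda_t}\,\mathcal N$, where $\mathcal N$ is a standard Gaussian variable independent of $w$. In particular, for $\lambda\in\R$,
\begin{equation}\label{mgf}
\E_ze^{\lambda\vartheta_t}=e^{\lambda^2T/2}\,\Psi_t(\lambda,z),\qquad\text{where}\quad\Psi_t(\lambda,z):=\E_ze^{-\lambda^2\Lambda_t/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $\mu\in\R$, the function $v(t,z)=\E_ze^{-\mu^2\tau_t/2}$ is bounded and $K$-invariant. By the Feynman--Kac formula it is a smooth solution of $\partial_tv=\frac12\Delta v-\frac{\mu^2}2|z|^2v$ for $t>0$. Since $\eta(\nabla v)=0$, It\^o's formula shows that $e^{i\mu S_s}v(t-s,w_s)$, $0\le s\le t$, is a bounded martingale. Thus $\E_ze^{i\mu S_t}=\E_ze^{-\mu^2\tau_t/2}$. It remains to add $\sqrt\kappa B_t$ and to note that $\kappa t+\tau_t=T-\Lambda_t$.
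\end{proof}

\section{Distribution and long-time behavior of the functional $\int_0^tV(w_s)ds$}\label{sec3}

\subsection{A preliminary lemma}

\begin{lemma}\label{lem-aux}
We have $\frac12\Delta\sqrt V\le-\frac1{2k}\sqrt V$ on $D$. Moreover, for all $z\in D$ and $t>0$,
\begin{equation}\label{negative}
\E_z\Big[\frac{kt}{\tau_t}\Big]\le8+\frac{34}t .
\end{equation}
\end{lemma}

\begin{proof}
Complete the frame to an orthonormal basis, with coordinates $z_1,\dots,z_{\dd}$. These are holomorphic, so $\Delta|z_i|^2=4\|\nabla\re z_i\|^2$. At the point $\sum s_je_j$ put $v_j=1-s_j^2$. The vector $v_je_j$ has unit length there, so $\|\nabla\re z_j\|\ge v_j$ for $j\le k$. Together with \eqref{radial}, this gives
\begin{equation}\label{LapV}
-\frac12\Delta V\ge2\sum_jv_j^2,\qquad\|\nabla V\|^2=4\sum_j(1-v_j)v_j^2 .
\end{equation}
Using $v_j\le V$ and $\sum v_j^2\ge V^2/k$, we obtain
\[
\frac12\Delta\sqrt V=\frac{\Delta V}{4\sqrt V}-\frac{\|\nabla V\|^2}{8V^{3/2}}\le-\frac1{2V^{3/2}}\sum_jv_j^2(2V+1-v_j)\le-\frac{\sqrt V}{2k}.
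\]

Next, \eqref{LapV} and $v_j^2\ge1-2s_j^2$ show that $|w_s|^2\ge M_s+2ks-4\tau_s$, where $M$ is a martingale with $M_0=0$ and $d\langle M\rangle_s\le4\,d\tau_s$. Integrating over $[0,t]$ gives
\[
(1+4t)\tau_t\ge kt^2+N_t,\qquad N_r:=\int_0^r(t-s)\,dM_s,\qquad\langle N\rangle_t\le4t^2\tau_t .
\]
Let $y\ge8+2/t$. On the event $\{\tau_t\le kt/y\}$ we have $N_t\le-kt^2/2$ and $\langle N\rangle_t\le4kt^3/y$. By the exponential inequality for martingales, this event has probability at most $e^{-kty/32}$. Integrating in $y$ gives \eqref{negative}.
\end{proof}

The bounded martingale $w$ converges almost surely to some $w_\infty\in\overline D$. By the lemma, $e^{t/(2k)}\sqrt{V(w_t)}$ is a positive supermartingale. Hence $V(w_\infty)=0$, that is, $w_\infty\in\Sigma$.

\subsection{Laplace transform of $\Lambda_\infty$}

For $\lambda\in\R$ and $z\in D$, set
\[
\Psi(\lambda,z)=\E_ze^{-\lambda^2\Lambda_\infty/2},\qquad f_\lambda(z)=\int_\Sigma e^{\lambda A_\xi(z)}d\xi .
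\]
Derivatives of $\Psi$ and $\Psi_t$ written with primes or superscripts are taken in $\lambda$.

\begin{theorem}\label{thm-Laplace}
We have
\[
\Psi(\lambda,z)=f_\lambda(z)\prod_{j=1}^k\frac{|\Gamma(\nu_j+i\lambda/2)|^2}{\Gamma(\nu_j)^2}.
\]
As a function of $z$, it solves $\Delta\Psi=\lambda^2V\Psi$ and is non-decreasing in each spectral value.
\end{theorem}

\begin{proof}
Since $e^{\lambda A_\xi(z)}=|h(z,\xi)^{-i\lambda/2}|^2$, (F5) gives
\begin{equation}\label{series}
f_\lambda(z)=\sum_\m\frac{|(i\lambda/2)_\m|^2}{(\nu_k)_\m}K_\m(z,z).
\end{equation}
On the polydisc, $K_\m(z,z)$ is plurisubharmonic and depends only on the $|z_j|$. It is therefore non-decreasing in each of them, and at most $K_\m(e,e)$. By \eqref{Gauss}, the series converges uniformly on $\overline D$. So $f_\lambda$ extends continuously to $\overline D$, and its constant value on $\Sigma$ is
\begin{equation}\label{fe}
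f_\lambda(e)=\prod_{j=1}^k\frac{\Gamma(\nu_j)^2}{|\Gamma(\nu_j+i\lambda/2)|^2}.
\end{equation}

Lemma \ref{lem-gradient} says that $\|\eta+dA_\xi\|^2=k$, that is, $\|\nabla A_\xi\|^2=V-2\eta(\nabla A_\xi)$. As $A_\xi$ is harmonic,
\[
\Delta e^{\lambda A_\xi}=\lambda^2Ve^{\lambda A_\xi}-2\lambda\,\eta(\nabla e^{\lambda A_\xi}).
\]
We integrate in $\xi$. The last term disappears by \eqref{radial}, so $\Delta f_\lambda=\lambda^2Vf_\lambda$. Thus $f_\lambda(w_t)e^{-\lambda^2\Lambda_t/2}$ is a bounded martingale. Letting $t\to\infty$ yields $f_\lambda(z)=f_\lambda(e)\Psi(\lambda,z)$.
\end{proof}

For fixed $\lambda$, let $Q_z$ be the probability with density $e^{-\lambda^2\Lambda_\infty/2}/\Psi(\lambda,z)$ with respect to $P_z$. Let $\E^Q_z$ be its expectation, and put $\omega=\sum_j(2\nu_j-1)$.

\begin{corollary}\label{cor-bounds}
There is a constant $C_D$ such that, for all $\lambda\in\R$, $z\in D$ and integers $m\ge1$,
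\begin{gather}
e^{-|\lambda|c(z)}\le\Psi(\lambda,z)\le C_D(1+|\lambda|)^{\omega}e^{-|\lambda|c(z)},\qquad\Big|\frac{\Psi'}\Psi\Big|\le\frac{k\pi}2,\label{Psi-bounds}\\
\E_z\Lambda_\infty^m\le m!\Big(\frac{k\pi^2}{12}\Big)^m,\qquad\E_z^Q\Lambda_\infty\le\min\Big(k,\frac{k\pi}{2|\lambda|}\Big),\qquad\lambda^2\,\E^Q_z\Lambda_\infty^2\le6k^2 .\label{moments}
\end{gather}
\end{corollary}

\begin{proof}
We may assume $\lambda>0$. By \eqref{sandwich} and \eqref{mgf}, $\Psi_t(\lambda,z)\ge e^{-\lambda c(z)}$, and we let $t\to\infty$. For the upper bound on $\Psi$, Lemma \ref{lem-arg} gives $f_\lambda(z)\le e^{\lambda(k\pi/2-c(z))}$, and Stirling's formula gives
\begin{equation}\label{Stirling}
\Psi(\lambda,0)=1/f_\lambda(e)\asymp(1+|\lambda|)^\omega e^{-k\pi|\lambda|/2}.
\end{equation}

By Lemma \ref{lem-arg}, $\lambda\mapsto f_\lambda(z)$ is the Laplace transform of a probability on $[-k\pi/2,k\pi/2]$. This probability is symmetric, since \eqref{series} is even in $\lambda$. Passing to the limit, the same holds for $z=e$. Let $m_z$ and $v_z$ be the first two derivatives of $\log f_\lambda(z)$ in $\lambda$. They are the mean and the variance of the exponentially tilted probability, so
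\begin{equation}\label{mv}
m_z\ge0,\qquad v_z\ge0,\qquad m_z^2+v_z\le(k\pi/2)^2 .
\end{equation}
Differentiating $\Psi=f_\lambda(z)/f_\lambda(e)$ gives
\begin{equation}\label{derivatives}
-\frac{\Psi'}\Psi=\lambda\E_z^Q\Lambda_\infty=m_e-m_z,\qquad\frac{\Psi''}\Psi=\E_z^Q[\lambda^2\Lambda_\infty^2-\Lambda_\infty]=(m_e-m_z)^2+v_z-v_e .
\end{equation}
The first quantity lies in $[0,k\pi/2]$. Dividing it by $\lambda$ and letting $\lambda\to0$, we find
\[
\E_z\Lambda_\infty\le v_e|_{\lambda=0}=\frac12\sum_j(\log\Gamma)''(\nu_j)\le\frac{k\pi^2}{12},
\]
because $\nu_j\ge1$. The Markov property gives Kac's bound $\E_z\Lambda_\infty^m\le m!\,(\sup_y\E_y\Lambda_\infty)^m$. Chebyshev's inequality gives $\E_z^Q\Lambda_\infty\le\E_z\Lambda_\infty\le k$. Finally, \eqref{mv} and \eqref{derivatives} give $\lambda^2\E^Q_z\Lambda_\infty^2\le k^2\pi^2/2+k\le6k^2$.
\end{proof}

\subsection{Comparison between finite and infinite time}

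By \eqref{mgf}, the convergence $\Psi_t\to\Psi$ is a form of mod-Gaussian convergence \cite{FMN}. To reach the whole real line we need a relative error that is uniform in $\lambda$, although $\Psi$ decays exponentially. The proof below uses a barrier that comes down from infinity, in the spirit of the Keller--Osserman estimates.

\begin{theorem}\label{thm-comparison}
For all $t>0$, $\lambda\in\R$ and $z\in D$,
\[
\Psi(\lambda,z)\le\Psi_t(\lambda,z)\le e^{k\pi^2/(2t)}\,\Psi(\lambda,z).
\]
\end{theorem}

\begin{proof}
The first inequality holds because $\Lambda_t\le\Lambda_\infty$. Fix $\lambda$ and let $\ell=-\log\Psi(\lambda,\cdot)$, which is smooth, non-negative and bounded. On $\mathcal F_t$, the density of $Q_z$ is $e^{\ell(z)-\ell(w_t)-\lambda^2\Lambda_t/2}$. Under $Q_z$ the process $w$ is therefore a diffusion with generator $\mathcal L=\frac12\Delta-\langle\nabla\ell,\nabla\cdot\rangle$, and
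\begin{equation}\label{ratioQ}
\frac{\Psi_t(\lambda,z)}{\Psi(\lambda,z)}=\E_z^Qe^{\ell(w_t)} .
\end{equation}
By \eqref{Psi-bounds} and \eqref{cV},
\begin{equation}\label{ellV}
\ell\le|\lambda|\,c\le\frac\pi2|\lambda|\sqrt{kV}.
\end{equation}
The equation $\Delta\Psi=\lambda^2V\Psi$ reads $\Delta\ell=\|\nabla\ell\|^2-\lambda^2V$. With $\varepsilon=2/(k\pi^2)$, it follows that
\[
\mathcal L\ell=-\frac12\lambda^2V-\frac12\|\nabla\ell\|^2\le-\varepsilon\ell^2-\frac12\|\nabla\ell\|^2 .
\]
The constant $\varepsilon$ does not depend on $\lambda$, and this is the source of the uniformity.

For $r,y\ge0$, let $H(r,y)=y/(1+\varepsilon ry)$. Its partial derivatives satisfy
\[
0\le H_y\le1,\qquad H_{yy}\le0,\qquad H_r=-\varepsilon y^2H_y .
\]
Consequently
\begin{align*}
e^{-H(r,\ell)}(\mathcal L-\partial_r)e^{H(r,\ell)}&=H_y\,(\mathcal L\ell+\varepsilon\ell^2)+\frac12(H_{yy}+H_y^2)\|\nabla\ell\|^2\\
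&\le\frac12(H_{yy}+H_y^2-H_y)\|\nabla\ell\|^2\le0 .
\end{align*}
So $\exp H(t-s,\ell(w_s))$, $0\le s\le t$, is a bounded $Q_z$-supermartingale. This gives $\E_z^Qe^{\ell(w_t)}\le e^{H(t,\ell(z))}\le e^{1/(\varepsilon t)}$, and we conclude by \eqref{ratioQ}.
\end{proof}

Combining the theorem with \eqref{Psi-bounds}, we get, for every $t>0$ and $z\in D$,
\begin{equation}\label{decay}
\lim_{\lambda\to+\infty}\frac1\lambda\log\Psi_t(\lambda,z)=-c(z).
\end{equation}

\section{Optimal couplings, density estimates and windings}\label{sec4}

Recall that $\vartheta_t=S_t+\sqrt\kappa B_t$, $\sigma^2=k+\kappa$ and $T=\sigma^2t$. The domain $D$, the starting point $z$ and the number $\kappa\ge0$ are arbitrary.

\subsection{Coupling with a linear Brownian motion}

\begin{theorem}\label{thm-coupling}
Choose $\xi\in\Sigma$ with $A_\xi(z)=0$. Almost surely,
\[
|\vartheta_t-\sigma\beta^\xi_t|\le\sum_{j=1}^k\arcsin s_j(w_t)<\frac{k\pi}2\qquad\text{for all }t\ge0,
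\]
and $\vartheta_t-\sigma\beta_t^\xi$ converges as $t\to\infty$. If $z=0$, the Laplace transform of the limit is \eqref{fe}.

Conversely, let $\beta$ be any standard $(\mathcal F_t)$-Brownian motion. If $|\vartheta_t-\sigma\beta_t|\le\delta$ almost surely, for one time $t>0$ and a constant $\delta$, then $\delta\ge k\pi/2$.
\end{theorem}

\begin{proof}
We have $\vartheta_t-\sigma\beta^\xi_t=-A_\xi(w_t)$, so the bound is Lemma \ref{lem-arg}. For the convergence it suffices that $h(w_\infty,\xi)\ne0$ almost surely. If $z=0$, then $w_\infty$ is uniform on $\Sigma$ by $K$-invariance. The function $h(\cdot,\xi)$ is real analytic on the connected manifold $\Sigma$, and $h(-\xi,\xi)=2^k$, so its zero set is negligible. A general starting point reduces to this one by (F3). When $z=0$, $K$-invariance also gives $\E_0e^{-\lambda A_\xi(w_t)}=\E_0f_\lambda(w_t)$, which tends to $f_\lambda(e)$.

For the converse, fix $0<s<t$ and let $\zeta=\vartheta_s-\sigma\beta_s$. For both signs,
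\[
\pm(\vartheta_t-\vartheta_s)\ge\pm\sigma(\beta_t-\beta_s)-(\delta\pm\zeta).
\]
Take exponential moments conditionally on $\mathcal F_s$. By the Markov property and \eqref{mgf}, almost surely,
\[
\Psi_{t-s}(\lambda,w_s)\ge\max_\pm e^{-\lambda(\delta\pm\zeta)}\ge e^{-\lambda\delta}\qquad\text{for all integers }\lambda\ge1 .
\]
By \eqref{decay}, $c(w_s)\le\delta$ almost surely. The law of $w_s$ has full support and $c$ is continuous, so $\delta\ge c(0)=k\pi/2$.
\end{proof}

\subsection{Exact distance to the Gaussian law}

\begin{theorem}\label{thm-W}
For every $t>0$ and $z\in D$, we have $\mathcal W_\infty\big(\vartheta_t,\mathcal N(0,T)\big)=c(z)$.
\end{theorem}

\begin{proof}
Both $\sigma\beta_t^{\xi_+}$ and $\sigma\beta_t^{\xi_-}$ have law $\mathcal N(0,T)$. By \eqref{sandwich}, the quantile functions of $\vartheta_t$ and of $\mathcal N(0,T)$ differ by at most $c(z)$. The quantile coupling then gives $\mathcal W_\infty\le c(z)$.

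Conversely, suppose that some coupling has distance at most $\delta$ almost surely. Then $\E_ze^{\lambda\vartheta_t}\ge e^{\lambda^2T/2-\lambda\delta}$ for $\lambda>0$, that is, $\Psi_t(\lambda,z)\ge e^{-\lambda\delta}$. By \eqref{decay}, $\delta\ge c(z)$.
\end{proof}

\subsection{Global estimates for the density}

By Proposition \ref{prop-mixture} and \eqref{negative}, $\vartheta_t$ has the continuous density $p_t(x)=\E_z\phi_{T-\Lambda_t}(x)$, which is a non-increasing function of $|x|$. Writing $\lambda=x/T$, we have
\begin{equation}\label{density}
\frac{p_t(x)}{\phi_T(x)}=\E_z\bigg[\Big(1-\frac{\Lambda_t}T\Big)^{-1/2}\exp\Big(-\frac{\lambda^2\Lambda_t}2-\frac{\lambda^2\Lambda_t^2}{2(T-\Lambda_t)}\Big)\bigg].
\end{equation}
We study the ratio
\[
\mathcal R_t(x)=\frac{p_t(x)}{\phi_T(x)\,\Psi(x/T,z)} .
\]

\begin{theorem}\label{thm-density}
For all $\kappa\ge0$, $z\in D$, $t>0$ and $x\in\R$,
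\[
e^{-46k/t}\le\mathcal R_t(x)\le e^{9k/t}.
\]
If $\kappa\ge k$, then $e^{-3k/t}\le\mathcal R_t(x)\le e^{6k/t}$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Drop the last term of the exponent in \eqref{density}. Chebyshev's inequality and Theorem \ref{thm-comparison} give
\[
\mathcal R_t(x)\le e^{k\pi^2/(2t)}\,\E_z(1-\Lambda_t/T)^{-1/2}.
\]
If $\kappa\ge k$, then $T-\Lambda_t\ge kt$, so $(1-\Lambda_t/T)^{-1/2}\le1+\Lambda_t/(2kt)$. By \eqref{moments} the expectation is at most $1+\pi^2/(24t)$, and $\pi^2/2+\pi^2/24<6$.

In general $(1-\Lambda_t/T)^{-1/2}\le\Xi$, where $\Xi=(1-\frac{\Lambda_t}{kt})^{-1/2}=(kt/\tau_t)^{1/2}$. Since $1-\sqrt{1-u}\le u$ on $[0,1]$, we have $\Xi\le1+\frac{\Lambda_t}{kt}\Xi$. By \eqref{moments} and \eqref{negative}, $(\E_z\Lambda_t^2)^{1/2}\le6k/5$ and $(\E_z\Xi^2)^{1/2}\le3+6/t$. Hence
\[
\E_z\Xi\le1+\frac6{5t}\Big(3+\frac6t\Big)\le e^{4/t},
\]
and $\pi^2/2+4<9$.

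\emph{Lower bounds.} If $\kappa\ge k$, then \eqref{density}, Jensen's inequality and \eqref{moments} give
\[
\mathcal R_t(x)\ge\E_z^Q\exp\Big(-\frac{\lambda^2\Lambda_\infty^2}{2kt}\Big)\ge e^{-3k/t}.
\]
For general $\kappa$, put $x_0=2\pi k$ and suppose first that $|x|\ge x_0$. Let $q=Q_z(\Lambda_\infty\le T/2)$. By Markov's inequality and \eqref{moments},
\[
1-q\le\min\Big(\frac{2k}T,\frac{k\pi}{|x|}\Big).
\]
Thus $q\ge1/2$, and so $q\ge e^{-2(1-q)}\ge e^{-4k/T}$. Jensen's inequality for the conditioned probability gives
\[
\mathcal R_t(x)\ge\E_z^Q\big[e^{-\lambda^2\Lambda_\infty^2/T};\,\Lambda_\infty\le T/2\big]\ge q\,e^{-6k^2/(qT)}\ge e^{-16k^2/T}.
\]
If $|x|<x_0$, we use the monotonicity of $p_t$, the previous case and \eqref{Psi-bounds}:
\[
p_t(x)\ge p_t(x_0)\ge\phi_T(0)\exp\Big(-\frac{x_0^2}{2T}-\frac{k\pi x_0}{2T}-\frac{16k^2}T\Big)=\phi_T(0)\,e^{-(3\pi^2+16)k^2/T}.
\]
It remains to note that $\phi_T(0)\ge\phi_T(x)\Psi(x/T,z)$, that $3\pi^2+16<46$, and that $T\ge kt$.
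\end{proof}

For $z=0$ and fixed $t>0$, the theorem and \eqref{Stirling} give the tails up to constant factors:
\[
p_t(x)\asymp|x|^{\omega}\exp\Big(-\frac{(|x|+k\pi/2)^2}{2T}\Big),\qquad|x|\to\infty .
\]
For large $t$, the error can be expanded to any order. The proof is given in the appendix.

\begin{theorem}\label{thm-expansion}
For each integer $N\ge1$ there is a constant $C$, depending only on $N$ and $k$, such that for all $\kappa\ge0$, $z\in D$, $t\ge2$ and $x\in\R$,
\[
\bigg|\mathcal R_t(x)-\sum_{m=0}^{N-1}\frac{(-1)^m}{m!\,(2T)^m}\,\frac{\Psi^{(2m)}}{\Psi}\Big(\frac xT,z\Big)\bigg|\le\frac C{t^N}.
\]
\end{theorem}

\begin{corollary}\label{cor-sharp}
If $z=0$, then $\displaystyle\lim_{t\to\infty}t\,\sup_{x\in\R}|\log\mathcal R_t(x)|=\frac{k^2\pi^2}{8\sigma^2}$.
\end{corollary}

\begin{proof}
Here $m_0=v_0=0$, so \eqref{derivatives} gives $\Psi''/\Psi=m_e^2-v_e$. By \eqref{mv}, its absolute value is at most $(k\pi/2)^2$. The function $\lambda\mapsto\log f_\lambda(e)$ is convex and, by \eqref{Stirling}, equivalent to $k\pi\lambda/2$ at $+\infty$. Hence $m_e\to k\pi/2$, and then $v_e\to0$ by \eqref{mv}. Thus $\sup_\lambda|\Psi''/\Psi|=(k\pi/2)^2$, and we apply Theorem \ref{thm-expansion} with $N=2$.
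\end{proof}

\subsection{Windings of the block determinant in $\mathbf U(n-k,k)$}

The hyperbolic complex Grassmannian is the domain $D=\{z\in\C^{(n-k)\times k}:z^*z<I_k\}$. Its spectral values are the singular values, and
\[
h(z,\xi)=\det(I_k-\xi^*z),\qquad\Sigma=\{\xi:\xi^*\xi=I_k\},\qquad a=2,\qquad b=n-2k .
\]
Thus $\nu_j=n-2k+j$ and $\omega=k(2n-3k)$.

As in \cite[Section 2.2]{BDW}, the Brownian motion on the group solves $dU=U\circ d\begin{pmatrix}\epsilon&\gamma\\\gamma^*&\alpha\end{pmatrix}$, with $\epsilon,\alpha,\gamma$ independent. The blocks $\epsilon$ and $\alpha$ are Brownian motions on $\mathfrak u(n-k)$ and $\mathfrak u(k)$ for the inner product $\frac12\tr(M^*M')$. The real and imaginary parts of the entries of $\gamma$ are independent standard Brownian motions. It is shown in \cite[Theorem 2.2 and its proof]{BDW} that $w=XZ^{-1}$ has generator $\frac12\Delta$ and that, in It\^o form,
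\begin{equation}\label{blocks}
\begin{gathered}
dX=X\,d\alpha+Y\,d\gamma+(n-2k)X\,dt,\qquad dZ=Z\,d\alpha+W\,d\gamma+(n-2k)Z\,dt,\\
dw=(Y-wW)\,d\gamma\,Z^{-1}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We have $d\alpha\,d\alpha=-2kI_k\,dt$ and $d\gamma_{ij}\,d\gamma_{lm}=0$. By It\^o's formula,
\[
d\log\det Z=\tr(d\alpha)+\tr(Z^{-1}W\,d\gamma)+k(n-k)\,dt .
\]
The group relations $X^*X=Z^*Z-I_k$ and $X^*Y=Z^*W$ give $(I_k-w^*w)^{-1}=ZZ^*$, and then
\[
dM^L=\tr\big((I_k-w^*w)^{-1}w^*dw\big)=\tr\big(X^*(Y-XZ^{-1}W)\,d\gamma\big)=\tr(Z^{-1}W\,d\gamma).
\]
Moreover $\tr\alpha_t=i\sqrt{2k}\,B_t$ for a standard Brownian motion $B$. Taking imaginary parts and using \eqref{Mf}, we get
\[
\theta_t-\theta_0=S_t+\sqrt{2k}\,B_t .
\]
By \eqref{blocks}, $B$ has zero covariation with $w$. So $(w,B)$ solves the martingale problem of the Brownian motion on $D\times\R$, which is well posed. Hence $\theta-\theta_0$ is the process $\vartheta$ with $\kappa=2k$ and $\sigma^2=3k$.

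The first assertion follows from Theorem \ref{thm-coupling}, and from Theorem \ref{thm-W} for its last sentence. The second is Theorem \ref{thm-W}. The third follows from Theorems \ref{thm-Laplace} and \ref{thm-density}, and the fourth from Corollary \ref{cor-sharp}.
\end{proof}

\begin{remark}
The modulus can be treated together with the argument, since $\log\varrho_t=L(w_t)$. By Proposition \ref{prop-BM},
\[
\log\frac{\det Z_t}{\det Z_0}=k(n-k)t+\sqrt k\,\widetilde\beta^\xi_t+i\sqrt{3k}\,\beta^\xi_t-\log\frac{\det(I_k-\xi^*w_t)}{\det(I_k-\xi^*w_0)},
\]
and the last logarithm converges almost surely. If $n=2k$ and $w_0=0$, its limit is the logarithm of the characteristic polynomial of a Haar unitary matrix at the point $1$. In that case \eqref{fe} is the formula of Keating and Snaith \cite{KS} for the imaginary part.
\end{remark}

\begin{remark}
There is also a matrix version. Put $\mathcal G=Z-\xi^*X$ and $\mathcal H=W-\xi^*Y$. The group relations give $\mathcal H\mathcal H^*-\mathcal G\mathcal G^*=\xi^*\xi-I_k=0$, so $\mathcal G^{-1}\mathcal H$ has orthonormal rows. Hence $\widetilde\gamma=\int\mathcal G^{-1}\mathcal H\,d\gamma$ is a $k\times k$ complex Brownian matrix independent of $\alpha$. By \eqref{blocks},
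\[
d\mathcal G=\mathcal G\,\big(d\alpha+d\widetilde\gamma+(n-2k)\,dt\big),\qquad Z_t=(I_k-\xi^*w_t)^{-1}\mathcal G_t .
\]
The block $Z$ is thus a left-invariant diffusion on $GL(k,\C)$, multiplied by an almost surely convergent matrix.
\end{remark}

\section{Appendix: the expansion to all orders}

We prove Theorem \ref{thm-expansion}. The letter $C$ denotes constants that depend only on $k$ and on the orders of the moments, derivatives and expansions involved. We often omit the variable $z$. The first step improves Theorem \ref{thm-comparison} for large times.

\begin{lemma}\label{lem-exp}
For all $t\ge2$, $\lambda\in\R$ and $z\in D$, we have $0\le\Psi_t-\Psi\le Ce^{-t/(2k)}\Psi$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm-comparison}. Both $\ell$ and $V$ are non-increasing in each spectral value, so $\langle\nabla\ell,\nabla\sqrt V\rangle\ge0$ by \eqref{radial}. Lemma \ref{lem-aux} then gives $\mathcal L\sqrt V\le-\sqrt V/(2k)$. Setting $y(t)=|\lambda|\,\E_z^Q\sqrt{V(w_t)}$, we see that $e^{t/(2k)}y(t)$ is non-increasing.

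For every starting point $z'$, Jensen's inequality gives $\frac{\lambda^2}2\E_{z'}^Q\Lambda_\infty\le\log\E_{z'}^Qe^{\lambda^2\Lambda_\infty/2}=\ell(z')$. By the Markov property, \eqref{ratioQ} and Theorem \ref{thm-comparison},
\[
\frac{y(1)^2}2\le\int_{1/2}^1y(s)^2ds\le\lambda^2\E_z^Q[\Lambda_\infty-\Lambda_{1/2}]\le2\E_z^Q\ell(w_{1/2})\le2\log\E_z^Qe^{\ell(w_{1/2})}\le2k\pi^2 .
\]
Thus $y(t)\le Ce^{-t/(2k)}$ for $t\ge1$. Next, $\Psi_1/\Psi\le\min(e^\ell,e^{k\pi^2/2})\le1+C\ell$ on $D$. By \eqref{ratioQ}, the Markov property and \eqref{ellV},
\[
\frac{\Psi_t}\Psi(\lambda,z)=\E_z^Q\Big[\frac{\Psi_1}\Psi(\lambda,w_{t-1})\Big]\le1+C\,\E^Q_z\ell(w_{t-1})\le1+Cy(t-1).\qedhere
\]
\end{proof}

For $t\in[2,\infty]$, let $\widetilde P$ be the probability with density $e^{-\lambda^2\Lambda_t/2}/\Psi_t(\lambda)$ with respect to $P_z$, where $\Psi_\infty=\Psi$. Let $\widetilde\E$ be its expectation, and put $\Upsilon=\Lambda_t+\lambda^2\Lambda_t^2$.

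\begin{lemma}\label{lem-derivatives}
For all integers $m,j\ge0$, and uniformly in $\lambda$, $z$ and $t\in[2,\infty]$,
\[
\widetilde\E\,\Upsilon^m\le C,\qquad|\Psi_t^{(j)}(\lambda)-\Psi^{(j)}(\lambda)|\le Ce^{-t/(4k)}\,\Psi(\lambda).
\]
\end{lemma}

\begin{proof}
We have $\Psi_t(\lambda)\ge e^{-k\pi|\lambda|/2}$ by \eqref{Psi-bounds}. For $|\lambda|\le1$ the density of $\widetilde P$ is therefore at most $e^{k\pi/2}$, and the first bound follows from \eqref{moments}. For $|\lambda|\ge1$ it follows from
\[
\widetilde\E\,e^{|\lambda|\Lambda_t/2}\le\big(\widetilde\E\,e^{\lambda^2\Lambda_t/2}\big)^{1/|\lambda|}=\Psi_t(\lambda)^{-1/|\lambda|}\le e^{k\pi/2}.
\]

Next, $|\partial_\lambda^je^{-\lambda^2\Lambda_t/2}|\le C\Upsilon^{j/2}e^{-\lambda^2\Lambda_t/2}$. By the first bound and Theorem \ref{thm-comparison}, $|\Psi_t^{(j)}|\le C\Psi_t\le C\Psi$. By \eqref{Psi-bounds}, $\Psi\le C\Psi(\lambda)$ on the interval $[\lambda-1,\lambda+1]$. On this interval the function $u=\Psi_t-\Psi$ thus satisfies $|u^{(2j)}|\le C\Psi(\lambda)$, and $|u|\le Ce^{-t/(2k)}\Psi(\lambda)$ by Lemma \ref{lem-exp}. The second bound follows from the Landau--Kolmogorov inequality on an interval of length two,
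\[
\sup|u^{(j)}|\le C\big(\sup|u|+(\sup|u|\,\sup|u^{(2j)}|)^{1/2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-expansion}]
Let $F(u,v)=(1-u)^{-1/2}\exp\big(-\frac v{2(1-u)}\big)$, and let $F_N$ be its Taylor polynomial of degree $N-1$ at the origin. Take $\lambda=x/T$, $u=\Lambda_t/T$ and $v=\lambda^2\Lambda_t^2/T$, so that $u+v=\Upsilon/T$. Formula \eqref{density} reads
\[
\frac{p_t(x)}{\phi_T(x)}=\Psi_t(\lambda)\,\widetilde\E F(u,v).
\]
All derivatives of $F$ are bounded on $[0,\frac12]\times[0,\infty)$, so $|F-F_N|\le C(u+v)^N$ there. If $u>\frac12$, then $|F_N|\le C(u+v)^N$ and $F\le(kt/\tau_t)^{1/2}$. By Chebyshev's inequality and \eqref{negative}, $\widetilde\E[kt/\tau_t]\le25$. By Lemma \ref{lem-derivatives}, $\widetilde P(u>\frac12)\le CT^{-2N}$ and $\widetilde\E(u+v)^N\le CT^{-N}$. With the Cauchy--Schwarz inequality, these bounds give
\[
\widetilde\E\,|F(u,v)-F_N(u,v)|\le CT^{-N}\le Ct^{-N}.
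\]

It remains to identify the main term. For a number $\Lambda>0$ and $r<1/\Lambda$, set
\[
\Phi(r,\lambda)=e^{-\lambda^2\Lambda/2}F(r\Lambda,r\lambda^2\Lambda^2)=\sqrt{2\pi/\Lambda}\;\phi_{1/\Lambda-r}(\lambda).
\]
Then $\partial_r\Phi=-\frac12\partial_\lambda^2\Phi$. Comparing Taylor polynomials at $r=0$, we get the polynomial identity
\[
e^{-\lambda^2\Lambda/2}F_N(r\Lambda,r\lambda^2\Lambda^2)=\sum_{m=0}^{N-1}\frac{(-r/2)^m}{m!}\,\partial_\lambda^{2m}e^{-\lambda^2\Lambda/2}.
\]
Setting $r=1/T$ and $\Lambda=\Lambda_t$ and taking expectations, we obtain
\[
\bigg|\frac{p_t(x)}{\phi_T(x)}-\sum_{m=0}^{N-1}\frac{(-1)^m}{m!\,(2T)^m}\Psi_t^{(2m)}(\lambda)\bigg|\le\frac{C}{t^N}\Psi_t(\lambda)\le\frac C{t^N}\Psi(\lambda).
\]
By Lemma \ref{lem-derivatives}, replacing each $\Psi_t^{(2m)}$ by $\Psi^{(2m)}$ adds an error of at most $Ce^{-t/(4k)}\Psi(\lambda)\le Ct^{-N}\Psi(\lambda)$. Dividing by $\Psi(\lambda)$ completes the proof.
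\end{proof}

\end{document}
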